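\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Gm}{\Gamma}
\newcommand{\lb}{\lambda}
\newcommand{\vi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Lp}{\mathcal{L}^{p,\lambda}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\centerline{\textbf{\Large A short proof of the weighted boundedness}}
\centerline{\textbf{\Large of the Cauchy singular operator in Morrey spaces}}

\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of N.~Samko's theorem on the Cauchy singular operator
$S_\Gm$ in Morrey spaces $\Lp(\Gm)$ with products of radial weights. The Morrey
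norm of a function is recovered from the Morrey norms of its restrictions to
dyadic annuli, and in this decomposition the weighted operator is dominated by
the matrix $2^{-\ve|i-j|}$. Necessity follows from the inequality
$\re\frac{z}{z-w}\ge\frac12$, $|w|<|z|$. The only result of harmonic analysis
used is the non-weighted $L^p$-boundedness of $S_\Gm$. The proof applies to
every Carleson curve of finite length. It needs no arc-chord condition, no
smoothness at the nodes, and no condition on difference quotients of the weight.
\end{abstract}

\section{Introduction}

The spaces $\Lp$ go back to Morrey's work \cite{Mo} on elliptic equations, and
singular integrals have been studied in them since Peetre \cite{Pe}. We are
concerned with the Cauchy singular operator
\begin{equation}\label{S}
S_\Gm f(t)=\frac1\pi\,\mathrm{p.v.}\!\int_\Gm\frac{f(\tau)\,d\tau}{\tau-t}
\end{equation}
along a curve $\Gm$ of finite length, and with weights
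\begin{equation}\label{weight}
\varrho(t)=\prod_{k=1}^N\vi_k(|t-t_k|)
\end{equation}
attached to distinct nodes $t_1,\dots,t_N\in\Gm$.

N.~Samko \cite[Theorem 6.1]{Sa} proved that $S_\Gm$ is bounded in
$\Lp(\Gm,\varrho)$, $1<p<\infty$, $0\le\lb<1$, when the Matuszewska-Orlicz
indices of the functions $\vi_k$ satisfy
\begin{equation}\label{cond}
\frac{\lb-1}{p}<m(\vi_k)\le M(\vi_k)<\frac{\lb}{p}+\frac1{p'},
\qquad k=1,\dots,N.
\end{equation}
There $\Gm$ is an arc-chord curve, and each $\vi_k$ lies in the class
$\widetilde W$ defined below and also in one of two classes $V_{++}$, $V_{-+}$
defined by bounds on difference quotients. The second part of that theorem gives
the necessity of \eqref{cond} for power weights, if in addition $\Gm$ is smooth
near the nodes. The third part gives sufficiency for the space $\Lp_\ast$
defined by means of arcs, on Carleson curves with the arc-chord property at the
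nodes.

The proof in \cite{Sa} obtains the non-weighted estimate from the maximal and
sharp maximal operators, through two Fefferman-Stein inequalities and a
pointwise estimate of Alvarez-P\'erez type. It then dominates
$\varrho S_\Gm\varrho^{-1}-S_\Gm$ by weighted Hardy operators, which are studied
separately. A reduction to Hardy operators is also used in \cite{Sa2}, on
quasi-metric measure spaces. In $\mathbb R^n$ the range of power weights was
recovered by Nakamura and Sawano \cite{NS} from sharp maximal inequalities, and
by Duoandikoetxea and Rosenthal \cite{DR1,DR2} by extrapolation from estimates
with Muckenhoupt weights.

We use none of these tools. Cut $\Gm$ into dyadic annuli around a node. The space
$\Lp(\Gm)$ is the $l^q$-sum of its restrictions to the annuli, with $q=\infty$ if
$\lb>0$ and $q=p$ if $\lb=0$. On each annulus the weight is essentially a
constant. Neighbouring annuli are therefore handled by the non-weighted estimate,
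and all other pairs by the size of the kernel. Condition \eqref{cond} says
exactly that the resulting matrix decays geometrically away from its diagonal.
The same annuli give necessity, with no asymptotics of singular integrals. The
third part of the theorem needs no separate estimate, because $\Lp_\ast=\Lp$ on
every Carleson curve. We take for granted only David's $L^p$-theorem \cite{Da}.
It is the case $\lb=0$, $\varrho\equiv1$ of the result, and it underlies
\cite{Sa} as well.

The individual devices have well-known sources. Inserting a radial weight by
means of the size of the kernel alone is due to Stein \cite{St} and to Soria and
Weiss \cite{SW}, and the annular form of their argument is standard for Herz
spaces, see \cite{LY}. Lemma \ref{annuli} is a variant of the reduction of Morrey
norms to balls away from the origin in \cite[Lemma 1.1]{NST} and
\cite[Proposition 2.1]{DR2}; see also \cite{Le}. The non-weighted Theorem
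\ref{nonw} is known \cite{KM,Sa}, and we prove it by the usual splitting into
near and far parts, cf.\ \cite{Pe,Na}. Testing on disjoint sets is the customary
way to necessary conditions, cf.\ \cite{BK,DR1}. Our contribution is to combine
these devices so that the weighted theorem becomes Young's inequality for
sequences.

Section \ref{prelim} contains the definitions and three elementary lemmas.
Section \ref{secnonw} gives the non-weighted estimates, and Section
\ref{secmain} the weighted theorem.

\section{Preliminaries}\label{prelim}

Throughout, $1<p<\infty$, $0\le\lb<1$ and
\[
\kappa=\frac{1-\lb}{p}\in(0,1),
\]
so that \eqref{cond} reads $-\kappa<m(\vi_k)\le M(\vi_k)<1-\kappa$. We write
$a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\Gm,p,\lb$ and the weight,
and $a\approx b$ if $a\lesssim b\lesssim a$.

\subsection{Morrey spaces on Carleson curves}

Let $\Gm$ be a simple rectifiable curve, open or closed, of length $\ell<\infty$,
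with arc-length measure $\mu$. For $t\in\Gm$ put
$\Gm(t,r)=\{\tau\in\Gm:|\tau-t|<r\}$, and let $\Gm_\ast(t,r)\subset\Gm(t,r)$
consist of the points at arc distance less than $r$ from $t$. We always assume
that $\Gm$ is a \emph{Carleson curve}:
\[
\mu\Gm(t,r)\le C_\Gm r,\qquad t\in\Gm,\ r>0 .
\]
The norm of $L^p(\Gm,\mu)$ is denoted by $\|\cdot\|_p$.

\begin{definition}
The spaces $\Lp(\Gm)$ and $\Lp_\ast(\Gm)$ are given by the norms
\[
\|f\|=\sup_{t\in\Gm,\,r>0}r^{-\lb/p}\|\chi_{\Gm(t,r)}f\|_p,\qquad
\|f\|^\ast=\sup_{t\in\Gm,\,r>0}r^{-\lb/p}\|\chi_{\Gm_\ast(t,r)}f\|_p .
\]
The weighted spaces $\Lp(\Gm,\varrho)$ and $\Lp_\ast(\Gm,\varrho)$ have the norms
$\|\varrho f\|$ and $\|\varrho f\|^\ast$.
\end{definition}

For a measurable set $E\subset\Gm(t,r)$ we have
\begin{equation}\label{basic}
\|\chi_E\|\lesssim r^{\kappa},\qquad
\|\chi_Ef\|_1\lesssim r^{1-\kappa}\|\chi_Ef\|.
\end{equation}
The first bound holds because
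$\mu(E\cap\Gm(z,h))\le C_\Gm\min(r,h)\le C_\Gm r^{1-\lb}h^\lb$ for all $z\in\Gm$,
$h>0$. The second is H\"older's inequality, since
$\frac1{p'}+\frac\lb p=1-\kappa$.

\begin{lemma}\label{arcs}
$\|f\|^\ast\le\|f\|\le(4C_\Gm)^{1/p}\|f\|^\ast$.
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, only radii $r\le\ell$ matter. Cut
$\Gm$ into $\lceil\ell/r\rceil$ arcs of equal length; this length lies in
$[r/2,r]$. The arcs that meet $\Gm(t,r)$ lie in $\Gm(t,2r)$, so there are at most
$4C_\Gm$ of them. Each is contained in some $\Gm_\ast(\tau,r)$.
\end{proof}

\subsection{Decomposition into annuli}

Given $t_0\in\Gm$, we partition $\Gm\setminus\{t_0\}$ into the sets
\[
A_j=\{t\in\Gm:\ 2^j\le|t-t_0|<2^{j+1}\},\qquad j\in\mathbb Z,\quad 2^j\le\ell,
\]
and write $\chi_j=\chi_{A_j}$. Indices of annuli always run over this range.

\begin{lemma}\label{annuli}
Let $q=p$ if $\lb=0$, and $q=\infty$ if $\lb>0$. Then
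\[
\|f\|\approx\Big\|\big\{\|\chi_jf\|\big\}_j\Big\|_{l^q}.
\]
\end{lemma}

\begin{proof}
For $\lb=0$ both sides equal $\|f\|_p$. Let $\lb>0$ and $K=\sup_j\|\chi_jf\|$, so
that $K\le\|f\|$. The integral of $|f|^p$ over $\Gm(t,r)\cap A_j$ is at most
$K^p\min(r,2^{j+1})^\lb$. The set $\Gm(t,r)$ has diameter at most $2r$, so it
meets at most three annuli of width $2^j\ge r$. Hence
\[
\int_{\Gm(t,r)}|f|^p\,d\mu\le
K^p\Big(3r^\lb+\sum_{2^j<r}2^{(j+1)\lb}\Big)\lesssim K^pr^\lb. \qedhere
\]
\end{proof}

\subsection{Weights and their Matuszewska-Orlicz indices}

\begin{definition}
The class $\widetilde W$ consists of the positive continuous functions $\vi$ on
$(0,\ell]$ such that $x^c\vi(x)$ is almost increasing for some $c>0$, that is,
$x^c\vi(x)\le Cy^c\vi(y)$ for $x\le y$. The indices of $\vi$ are
\[
m(\vi)=\lim_{x\to0}\frac{\ln\Phi(x)}{\ln x},\quad
M(\vi)=\lim_{x\to\infty}\frac{\ln\Phi(x)}{\ln x},\quad\text{where}\quad
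\Phi(x)=\limsup_{h\to0}\frac{\vi(hx)}{\vi(h)}.
\]
\end{definition}

In \cite{Sa} condition \eqref{cond} is also written in the equivalent Zygmund form
\[
\int_0^h\frac{\vi_k(x)}{x^{1-\kappa}}\,dx\lesssim h^{\kappa}\vi_k(h),\qquad
\int_h^\ell\frac{\vi_k(x)}{x^{2-\kappa}}\,dx\lesssim h^{\kappa-1}\vi_k(h),
\]
see \cite[Theorems 3.1 and 3.2]{KS}. We use instead the following standard
consequence of the definition.

\begin{lemma}\label{indices}
Let $\vi\in\widetilde W$ and $-\kappa<m(\vi)\le M(\vi)<1-\kappa$. Then for some
$\ve>0$
\begin{equation}\label{ratio}
\Big(\frac yx\Big)^{-\kappa+\ve}\lesssim\frac{\vi(y)}{\vi(x)}
\lesssim\Big(\frac yx\Big)^{1-\kappa-\ve},\qquad 0<x\le y\le\ell .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\ve>0$ with $-\kappa+\ve<m(\vi)$ and $M(\vi)<1-\kappa-\ve$. By the
definition of the indices there are $R>1$ and $h_0>0$ such that
\[
R^{-\kappa+\ve}\le\vi(Rh)/\vi(h)\le R^{1-\kappa-\ve},\qquad h\le h_0.
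\]
Iteration gives \eqref{ratio} for $y=R^nx\le h_0$. The remaining $y\le h_0$
follow, since $\vi\in\widetilde W$ implies
$\vi(h)\lesssim\vi(y)\lesssim\vi(Rh)\lesssim\vi(h)$ for $h\le y\le Rh$,
$h\le h_0$. Finally, $\vi\approx1$ on $[h_0,\ell]$.
\end{proof}

\section{The singular operator in Morrey spaces without weight}\label{secnonw}

We write $S=S_\Gm$.

\begin{theorem}[David \cite{Da}; see also \cite{BK}, Chapters 4 and 5]\label{david}
Let $\Gm$ be a Carleson curve, $1<p<\infty$ and $f\in L^p(\Gm)$. Then the
principal value \eqref{S} exists almost everywhere, and
$\|Sf\|_p\lesssim\|f\|_p$.
\end{theorem}

If $E\subset\Gm(t,r)$, $F\subset\Gm(t,R)$ and $\dist(E,F)\ge d>0$, then
$|S(\chi_Ff)|\le d^{-1}\|\chi_Ff\|_1$ on $E$. So \eqref{basic} gives
\begin{equation}\label{far}
\|\chi_ES(\chi_Ff)\|\lesssim\frac{r^\kappa R^{1-\kappa}}{d}\,\|\chi_Ff\|.
\end{equation}

\begin{theorem}\label{nonw}
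$\|Sf\|\lesssim\|f\|$ for all $f\in\Lp(\Gm)$.
\end{theorem}

\begin{proof}
Let $B_n=\Gm(t,2^nr)$ and $F_n=B_{n+1}\setminus B_n$. Write $f$ as the finite sum
$\chi_{B_1}f+\sum_{n\ge1}\chi_{F_n}f$. Apply Theorem \ref{david} to the first
term and \eqref{far}, with $\dist(B_0,F_n)\ge2^{n-1}r$, to the others:
\[
r^{-\lb/p}\|\chi_{B_0}Sf\|_p\lesssim
r^{-\lb/p}\|\chi_{B_1}f\|_p+\sum_{n\ge1}2^{-n\kappa}\|f\|\lesssim\|f\|. \qedhere
\]
\end{proof}

\begin{corollary}\label{blocks}
For the annuli around any point $t_0\in\Gm$,
\begin{equation}\label{block}
\|\chi_iS(\chi_jf)\|\lesssim\|\chi_jf\|\cdot
\begin{cases}
2^{-\kappa(j-i)},& i\le j,\\
2^{-(1-\kappa)(i-j)},& i\ge j.
\end{cases}
\end{equation}
\end{corollary}

\begin{proof}
For $|i-j|\le1$ use Theorem \ref{nonw}. Otherwise use \eqref{far} with
$r=2^{i+1}$, $R=2^{j+1}$ and $d=2^{\max(i,j)-1}$.
\end{proof}

\section{The singular operator in weighted Morrey spaces}\label{secmain}

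The following statement contains all three parts of \cite[Theorem 6.1]{Sa}.

\begin{theorem}\label{main}
Let $\Gm$ be a Carleson curve of finite length, $1<p<\infty$, $0\le\lb<1$, and
let $\varrho$ be a weight \eqref{weight} with $\vi_k\in\widetilde W$.

I) If \eqref{cond} holds, then $S_\Gm$ is bounded in $\Lp(\Gm,\varrho)$.

II) For power weights $\vi_k(x)=x^{\alpha_k}$, boundedness in $\Lp(\Gm,\varrho)$
implies $\frac{\lb-1}p<\alpha_k<\frac\lb p+\frac1{p'}$ for all $k$.

III) Both statements hold for the space $\Lp_\ast(\Gm,\varrho)$ as well.
\end{theorem}

\begin{proof}
I) \emph{One node.} Let $\varrho(t)=\vi(|t-t_0|)$ and $\|\varrho f\|<\infty$. By
\eqref{ratio}, $\varrho\approx\vi(2^j)$ on $A_j$. From \eqref{basic} and
\eqref{ratio} with $x=2^j$, $y=\ell$ we get $\|\chi_j\varrho\|\lesssim2^{\ve j}$
and $\|\chi_jf\|_1\lesssim2^{\ve j}\|\varrho f\|$. Summing over $j$ gives
\begin{equation}\label{L1}
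\|\varrho\|<\infty,\qquad\|f\|_1\lesssim\|\varrho f\|.
\end{equation}
Thus $f$ is integrable, and it is in $L^p$ near each $A_i$. By Theorem
\ref{david} and dominated convergence, $Sf$ exists and equals
$\sum_jS(\chi_jf)$ almost everywhere. Now multiply \eqref{block} by
$\vi(2^i)$ and use \eqref{ratio} to replace $\vi(2^i)$ by $\vi(2^j)$:
\begin{equation}\label{key}
\|\chi_i\varrho Sf\|\lesssim\sum_j\vi(2^i)\,\|\chi_iS(\chi_jf)\|
\lesssim\sum_j2^{-\ve|i-j|}\,\|\chi_j\varrho f\|.
\end{equation}
Convolution with the summable sequence $2^{-\ve|n|}$ is bounded in $l^q$. By
Lemma \ref{annuli}, $\|\varrho Sf\|\lesssim\|\varrho f\|$.

\emph{Several nodes.} Put $\varrho_k(t)=\vi_k(|t-t_k|)$ and
$\delta=\frac14\min_{k\ne l}|t_k-t_l|$. Split $f=\sum_kf_k$ into disjointly
supported parts, where $f_k$ vanishes unless $t_k$ is a nearest node. For
$l\ne k$ the function $f_k$ vanishes on $\Gm(t_l,2\delta)$. So on
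$\Gm(t_l,\delta)$ we have $|Sf_k|\le\delta^{-1}\|f_k\|_1$ and
$\varrho\approx\varrho_l$. Outside these sets $\varrho\approx\varrho_k$. The case
of one node and \eqref{L1} give
\[
\|\varrho Sf_k\|\lesssim\|\varrho_kSf_k\|+\|f_k\|_1\sum_{l\ne k}\|\varrho_l\|
\lesssim\|\varrho_kf_k\|\lesssim\|\varrho f\|,
\]
and it remains to sum over $k$.

\medskip
II) Translate $\Gm$ so that $t_k=0$, and take the annuli around this point. There
is $j_0$ such that for all $j\le j_0$ the curve crosses the $j$-th annulus and
$\varrho(t)\approx\vi_k(|t|)$ on $A_j$. For these $j$ we have $\mu A_j\ge2^j$,
and hence $\|\chi_j\|\approx2^{\kappa j}$. Put $u_j=\|\chi_j\varrho\|$.

Given $n\ge1$, take $i<j\le j_0$ with $j-i=n+1$, and let
\[
g=\sum_{i<\nu<j}\frac{\chi_\nu}{u_\nu}.
\]
The $n$ terms have disjoint supports, so $\|\varrho g\|\le n^{1/p}$. Since
$|d\tau/d\mu|=1$ almost everywhere, the relations
\[
f_1(\tau)\,d\tau=\frac{\tau}{|\tau|}\,g(\tau)\,d\mu(\tau),\qquad
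f_2(\tau)\,d\tau=g(\tau)\,d\mu(\tau)
\]
define bounded functions with $|f_1|=|f_2|=g$. For $|w|<|z|$ we have
\[
\re\frac z{z-w}=\frac12+\frac{|z|^2-|w|^2}{2|z-w|^2}\ge\frac12 .
\]
Consequently,
\begin{align*}
\pi|Sf_1(t)|&\ge\int_\Gm\re\Big(\frac\tau{\tau-t}\Big)\frac{g(\tau)}{|\tau|}\,d\mu(\tau)
\ge\frac14\sum_{i<\nu<j}\frac1{u_\nu}, && t\in A_i,\\
\pi|Sf_2(t)|&\ge\frac1{|t|}\int_\Gm\re\Big(\frac t{t-\tau}\Big)g(\tau)\,d\mu(\tau)
\ge\frac14\sum_{i<\nu<j}\frac{2^{\nu-j}}{u_\nu}, && t\in A_j.
\end{align*}
Multiply by $\varrho$ and take norms. If $S$ is bounded, we obtain
\begin{equation}\label{test}
\sum_{h=1}^n\frac{u_i}{u_{i+h}}\le Cn^{1/p},\qquad
\sum_{h=1}^n\frac{2^{-h}u_j}{u_{j-h}}\le Cn^{1/p},
\end{equation}
with $C$ independent of $i,j,n$. For a power weight, $u_j\approx2^{\beta j}$ with
$\beta=\alpha_k+\kappa$. The first sum is $\gtrsim n$ if $\beta\le0$, and the
second is $\gtrsim n$ if $\beta\ge1$. Since $p>1$ and $n$ is arbitrary,
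$0<\beta<1$, as required.

\medskip
III) By Lemma \ref{arcs}, the norms $\|\varrho f\|$ and $\|\varrho f\|^\ast$ are
equivalent.
\end{proof}

\begin{remark}
The inequalities \eqref{test} show that \eqref{cond} is in fact necessary for all
$\vi_k\in\widetilde W$. Their derivation did not use the form of $\vi_k$. With
$n=1$ they give $u_j\approx u_{j+1}$ for $j\le j_0-2$. For such $j$ and
$2^j\le x<2^{j+1}$, the definition of $\widetilde W$ gives
$u_{j-1}\lesssim x^\kappa\vi_k(x)\lesssim u_{j+1}$, so that
$x^\kappa\vi_k(x)\approx u_j$.

Now fix $n$ with $Cn^{1/p}\le n/2$. Then each sum in \eqref{test} has a term not
exceeding $\frac12$. Thus $u_i$ at least doubles after some step of length at
most $n$ to the right, and $2^{-j}u_j$ at least doubles after some such step to
the left. Repeat these steps, and use $u_j\approx u_{j+1}$ for the remaining
stretch of fewer than $n$ indices. This gives
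\[
2^{(j-i)/n}\lesssim u_j/u_i\lesssim2^{(1-1/n)(j-i)},\qquad i\le j\le j_0-2.
\]
Hence $m(\vi_k)\ge-\kappa+\frac1n$ and $M(\vi_k)\le1-\kappa-\frac1n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} A.~B\"ottcher and Yu.~I.~Karlovich, \emph{Carleson Curves,
Muckenhoupt Weights, and Toeplitz Operators}, Birkh\"auser, Basel, 1997.

\bibitem{Da} G.~David, Op\'erateurs int\'egraux singuliers sur certaines courbes
du plan complexe, \emph{Ann. Sci. \'Ecole Norm. Sup.} 17 (1984), 157--189.

\bibitem{DR1} J.~Duoandikoetxea and M.~Rosenthal, Boundedness of operators on
certain power-weighted Morrey spaces beyond the Muckenhoupt weights,
arXiv:1910.13285.

\bibitem{DR2} J.~Duoandikoetxea and M.~Rosenthal, Boundedness properties in a
family of weighted Morrey spaces with emphasis on power weights,
arXiv:1910.13902.

\bibitem{KS} N.~K.~Karapetiants and N.~Samko, Weighted theorems on fractional
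integrals in the generalized H\"older spaces via indices $m_\omega$ and
$M_\omega$, \emph{Fract. Calc. Appl. Anal.} 7 (2004), 437--458.

\bibitem{KM} V.~Kokilashvili and A.~Meskhi, Boundedness of maximal and singular
operators in Morrey spaces with variable exponent, \emph{Armen. J. Math.} 1
(2008), 18--28.

\bibitem{Le} A.~K.~Lerner, A note on the maximal operator on weighted Morrey
spaces, arXiv:2211.07974.

\bibitem{LY} X.~Li and D.~Yang, Boundedness of some sublinear operators on Herz
spaces, \emph{Illinois J. Math.} 40 (1996), 484--501.

\bibitem{Mo} C.~B.~Morrey, On the solutions of quasi-linear elliptic partial
differential equations, \emph{Trans. Amer. Math. Soc.} 43 (1938), 126--166.

\bibitem{Na} E.~Nakai, Hardy-Littlewood maximal operator, singular integral
operators and the Riesz potentials on generalized Morrey spaces,
\emph{Math. Nachr.} 166 (1994), 95--103.

\bibitem{NS} S.~Nakamura and Y.~Sawano, The singular integral operator and its
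commutator on weighted Morrey spaces, arXiv:1606.00971.

\bibitem{NST} S.~Nakamura, Y.~Sawano and H.~Tanaka, Weighted local Morrey spaces,
\emph{Ann. Acad. Sci. Fenn. Math.} 45 (2020), 67--93.

\bibitem{Pe} J.~Peetre, On convolution operators leaving $L^{p,\lambda}$ spaces
invariant, \emph{Ann. Mat. Pura Appl.} 72 (1966), 295--304.

\bibitem{Sa} N.~Samko, Weighted Hardy and singular operators in Morrey spaces,
\emph{J. Math. Anal. Appl.} 350 (2009), 56--72; arXiv:0808.2390.

\bibitem{Sa2} N.~Samko, Weighted boundedness of certain sublinear operators in
generalized Morrey spaces on quasi-metric measure spaces under the growth
condition, \emph{J. Fourier Anal. Appl.} 28 (2022).

\bibitem{SW} F.~Soria and G.~Weiss, A remark on singular integrals and power
weights, \emph{Indiana Univ. Math. J.} 43 (1994), 187--204.

\bibitem{St} E.~M.~Stein, Note on singular integrals,
\emph{Proc. Amer. Math. Soc.} 8 (1957), 250--254.

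\end{thebibliography}

\end{document}
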